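\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\oplusinf}{\mathbin{\oplus_{\infty}}}
\newcommand{\rnorm}[1]{\lVert #1\rVert_{\mathrm r}}

\title{Smaller constants in the positive Miljutin theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any two uncountable compact metric spaces $K$ and $L$ we construct a positive isomorphism $T:C(K)\to C(L)$ with regular inverse and $\|T\|\,\|T^{-1}\|<18.3$. The previous bound was $9+6\sqrt3\approx19.39$. If $K$ is zero-dimensional, there is a positive isomorphism of distortion at most $7+4\sqrt3\approx13.93$. If one of the spaces contains two disjoint copies of the other, there is a positive isomorphism with $\rnorm{T}\,\rnorm{T^{-1}}\le17.2$. The same method shows that the Banach--Mazur distance between $C(K)$ and $C(L)$ never exceeds $16.464$.
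\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Miljutin \cite{Mil,Pel}, the spaces $C(K)$ with $K$ uncountable, compact and metrizable form a single isomorphism class. C\'uth, Havelka, Rondo\v s and Sar{\i} \cite{CHRS} asked whether the isomorphisms can be taken positive. They also introduced the one-sided distance $d^+_{BM}(C(K),C(L))$, the infimum of $\|T\|\,\|T^{-1}\|$ over all positive isomorphisms $T:C(K)\to C(L)$, and computed it for several families of countable compacta.

Laguna-Ricart, Mart\'inez-Cervantes, Rondo\v s and Salguero-Alarc\'on answered the question in \cite[Theorem~1.1]{LMRS}. For all uncountable metrizable compacta $K$ and $L$ they found a positive isomorphism with regular inverse and $\|T\|\,\rnorm{T^{-1}}\le9+6\sqrt3$. In particular,
\[
d_{BM}(C(K),C(L))\le d^+_{BM}(C(K),C(L))\le9+6\sqrt3=19.39\ldots
\]
As far as we know, this is the best bound valid for all pairs, for either distance. The same number appears in the quantitative decomposition theorem of Kania and Lewicki \cite{KL}. Both arguments use only complemented copies of the two given spaces. We show that one can do better by also using quotients of the underlying compacta. Our main result reads as follows.

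\begin{theorem}\label{thm:main}
Let $K$ and $L$ be uncountable compact metrizable spaces. There is a positive isomorphism $T:C(K)\to C(L)$ with regular inverse such that
\[
T1=1,\qquad \|T\|=1\qquad\text{and}\qquad\|T^{-1}\|<18.3 .
\]
\end{theorem}

The gain is larger for many classical pairs. Part (i) below applies, in both directions, to $C[0,1]$ and $C(2^{\N})$. More generally, it applies whenever one of the compacta is zero-dimensional, and to any two cubes $[0,1]^m$ and $[0,1]^n$ with $1\le m,n\le\aleph_0$.

\begin{theorem}\label{thm:special}
Let $K$ and $L$ be uncountable compact metrizable spaces.
\begin{enumerate}
\item[\emph{(i)}] If one of them contains two disjoint copies of the other, there is a positive isomorphism $T:C(K)\to C(L)$ with $\|T\|\,\rnorm{T^{-1}}\le17.2$.
\item[\emph{(ii)}] If $K$ is zero-dimensional, there is a positive isomorphism $T:C(K)\to C(L)$ with $\|T\|\,\|T^{-1}\|\le7+4\sqrt3$.
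\end{enumerate}
\end{theorem}

A variant with signs lowers the constant in Miljutin's original theorem.

\begin{theorem}\label{thm:signed}
For all uncountable compact metrizable spaces $K$ and $L$,
\[
d_{BM}(C(K),C(L))\le6\,(7/5)^3=16.464 .
\]
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:special}(ii) estimate the operator norm of $T^{-1}$, as in the definition of $d_{BM}^+$. For the regular norm we improve on \cite{LMRS} only under the hypothesis of Theorem~\ref{thm:special}(i); see Remark~\ref{rem:regular}. None of our constants is claimed to be optimal.\footnote{We recall a bound of $12$ for the ordinary distance between $C[0,1]$ and $C(2^\N)$ being attributed to the notes in \cite{Pel}, but have not verified this. We claim no improvement of the ordinary distance for that particular pair.}

Our starting point is the pair of shift-type isomorphisms of \cite[Section~3]{LMRS}, which pass from $C(K)$ to $C(L)$ through $C(K)\oplusinf C(L)$. In the inverse of their composition, the first coordinate of this sum is used twice: once on all of $K$, and once through its restriction to a Cantor set. We replace $L$ in the sum by a quotient, chosen so that the alternating series which computes that restriction reduces to two terms. Theorem~\ref{thm:special}(i) replaces one of the shifts by a single gluing. This is related to a device used for ordinal intervals in \cite{CHRS}, where limit points are merged and the lost values are stored separately. Theorem~\ref{thm:special}(ii) rests on a different idea, a self-similar quotient of $L$ obtained by successive approximation.

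\subsection{Content}
Section~\ref{sec:gluing} collects the facts on quotients and averaging operators that we need. Section~\ref{sec:absorption} develops the absorption results and proves Theorems~\ref{thm:main} and~\ref{thm:signed}. Theorem~\ref{thm:special} is proved in Section~\ref{sec:special}.

\subsection{Preliminaries}
Scalars are real, and a \emph{compactum} is a nonempty compact metrizable space. We write $\Delta=2^\N$, and $\alpha\N$, $\alpha\N_0$ for the one-point compactifications of $\{1,2,\dots\}$ and $\{0,1,\dots\}$. The space of convergent sequences in a Banach lattice $X$ is $c(X)$, and $z_\infty$ denotes the limit of $z\in c(X)$. For a continuous map $\pi$ we put $\pi^*f=f\circ\pi$.

A \emph{Markov operator} is a positive operator which sends $1$ to $1$; it has norm one. A positive operator $R$ \emph{dominates} $S$ if $|Su|\le Ru$ for all $u\ge0$. In that case $S$ is \emph{regular}, and $\rnorm S$ is the infimum of the norms of such $R$. Domination is preserved by composition.

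We use three standard topological facts without comment \cite[Sections~6 and~7]{Kec}. Every uncountable compactum contains a copy of every zero-dimensional compactum. A zero-dimensional compactum retracts onto each of its nonempty closed subsets. A zero-dimensional compactum without isolated points is a Cantor set.

\section{Gluing and averaging}\label{sec:gluing}

By Borsuk's theorem \cite[Theorem~4.4.4]{AK}, every nonempty closed subset $F$ of a compactum $K$ admits a Markov \emph{extension operator} $E:C(F)\to C(K)$, so that $(Ef)|_F=f$. All extension operators below are Markov.

A continuous surjection $\pi:D\to M$ is a \emph{Miljutin map} if it has a Markov \emph{averaging operator} $A:C(D)\to C(M)$, meaning that $A\pi^*=\Id$. The probability measure representing $u\mapsto Au(x)$ has image $\delta_x$ under $\pi$, so it is concentrated on $\pi^{-1}(x)$. Miljutin's lemma states that every compactum is the image of $\Delta$ under a Miljutin map \cite{Mil,Pel,Dit}.

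These results give the positive retractions of \cite[Section~2]{LMRS}, which we need in explicit form. Let $K$ be an uncountable compactum, with a fixed copy of $\alpha\N\times\Delta$ and an extension operator $E$ for that copy. Let $\rho:\Delta\to M$ be a Miljutin map with averaging operator $A$. Then
\begin{equation}\label{eq:retract}
Iy=E\bigl((n,s)\mapsto y_n(\rho(s))\bigr),\qquad P_nf=A\bigl(f(n,\cdot)\bigr)
\end{equation}
define Markov operators $I:c(C(M))\to C(K)$ and $P=(P_n):C(K)\to c(C(M))$ with $PI=\Id$.

\begin{definition}
Let $F$ be a closed subset of a compactum $K$, and let $\varphi:F\to N$ be a continuous surjection onto a compactum. We denote by $K\cup_\varphi N$ the quotient of $K$ in which each fibre of $\varphi$ is identified to a point.
\end{definition}

The equivalence relation is closed, so $K\cup_\varphi N$ is a compactum containing $N$. We regard $C(K\cup_\varphi N)$ as the sublattice of $C(K)$ formed by the functions which are constant on the fibres of $\varphi$. If $K$ and $N$ are zero-dimensional, so is $K\cup_\varphi N$. Indeed, it is the union of $N$ and countably many compact subsets of $K\setminus F$, and a compactum covered by countably many closed zero-dimensional sets is zero-dimensional \cite[Theorem~1.3.1]{Eng}.

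\begin{lemma}\label{lem:relative}
Let $N$ be a Cantor set in a compactum $M$. There are a zero-dimensional compactum $D\supseteq N$ and a Miljutin map $\pi:D\to M$, with averaging operator $A$, such that $\pi$ is the identity on $N$ and $(Au)|_N=u|_N$ for all $u\in C(D)$.
\end{lemma}

\begin{proof}
Take a Miljutin map $\pi_0:\Delta\to M$ with averaging operator $A_0$. Let $\varphi$ be its restriction to $\pi_0^{-1}(N)$, and put $D=\Delta\cup_\varphi N$. Then $\pi_0$ induces a map $\pi:D\to M$, and $A=A_0|_{C(D)}$ is an averaging operator for it. The last assertion holds because $\pi^{-1}(x)=\{x\}$ for $x\in N$.
\end{proof}

\section{Absorption with gluing}\label{sec:absorption}

\subsection{Two shift isomorphisms}
The next two propositions adapt the operators $\mathcal A$ and $\mathcal B$ of \cite[Section~3]{LMRS}. In the first we allow variable weights. In the second we allow a proper subspace of the sequence space, which is what makes gluing possible.

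\begin{proposition}\label{prop:A}
Let $K$, $M$, $I$ and $P$ be as in \eqref{eq:retract}. Let $(a_n)_{n\ge1}$ be an eventually constant sequence in $(1,\infty)$, and put $\lambda=I\bigl((1+a_n)1\bigr)_n$. Then
\[
\mathcal Af=\Bigl(\frac{f+I(a_nP_{n+1}f)_n}{\lambda},\ P_1f\Bigr)
\]
is a Markov isomorphism of $C(K)$ onto $C(K)\oplusinf C(M)$ with regular inverse. Given $(w,g)$, define
\begin{equation}\label{eq:y}
y_1=g,\qquad a_ny_{n+1}=(1+a_n)P_nw-y_n .
\end{equation}
Then
\begin{equation}\label{eq:A-norm}
\|\mathcal A^{-1}(w,g)\|\le\sup_n\bigl[(1+a_n)\|w\|+a_n\|y_{n+1}\|\bigr].
\end{equation}
If $a_n=a$ for all $n$, then $\mathcal A^{-1}$ is dominated by an operator $R$ with
\begin{equation}\label{eq:A-reg}
\|R(w,g)\|\le2(1+a)\|w\|+\max\Bigl\{\|g\|,\frac{a+1}{a-1}\|w\|\Bigr\}.
\end{equation}
\end{proposition}

\begin{proof}
We have $\lambda\ge1$, and $\mathcal A$ is Markov. Since $\lambda=1+a_n$ on $\{n\}\times\Delta$, we have $P_n(\lambda w)=(1+a_n)P_nw$. So if $\mathcal Af=(w,g)$, then $y_n=P_nf$ satisfies \eqref{eq:y}, and
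\begin{equation}\label{eq:A-inv}
f=\lambda w-I(a_ny_{n+1})_n .
\end{equation}
Conversely, let $(w,g)$ be given. The sequence \eqref{eq:y} converges, because $(P_nw)$ converges and $a_n$ is eventually a constant greater than $1$. The function \eqref{eq:A-inv} satisfies $P_nf=y_n$, and hence $\mathcal Af=(w,g)$. Moreover,
\[
|f|\le I\Bigl(\bigl[(1+a_n)\|w\|+a_n\|y_{n+1}\|\bigr]1\Bigr)_n ,
\]
which gives \eqref{eq:A-norm}.

Replacing the minus signs in \eqref{eq:y} and \eqref{eq:A-inv} by plus signs defines a convergent sequence $(\hat y_n)$ and a positive operator $R$ which dominates $\mathcal A^{-1}$. If $a_n=a$ for all $n$, induction shows that $\|\hat y_n\|$ is at most the maximum in \eqref{eq:A-reg}. Since $a\hat y_{n+1}=(1+a)P_nw+\hat y_n$, the estimate \eqref{eq:A-reg} follows.
\end{proof}

For $0<k<1/2$ we write
\[
\omega=\frac1{1-2k},\qquad \ell=\frac{1+(1-k)\omega}{k}=\frac2k+\omega .
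\]
In the next statement sequences are indexed by $j\ge0$. We denote by $\sigma$ the shift $(z_0,z_1,\dots)\mapsto(z_1,z_2,\dots)$.

\begin{proposition}\label{prop:B}
Let $M$ and $L$ be compacta. Let $\mathcal S$ be a closed $\sigma$-invariant subspace of $c(C(M))$ which contains every sequence $(w,0,0,\dots)$. Let $J:\mathcal S\to C(L)$ and $Q=(Q_j):C(L)\to\mathcal S$ be contractions with $QJ=\Id$, and put
\[
Y=\{g\in C(L):(0,Q_0g,Q_1g,\dots)\in\mathcal S\}.
\]
For $0<k<1/2$, the operator
\[
\mathcal B(w,g)=kg+(1-k)J(w,Q_0g,Q_1g,\dots)
\]
is an isomorphism of $C(M)\oplusinf Y$ onto $C(L)$. Its inverse $u\mapsto(Wu,Vu)$ satisfies $\|W\|\le\omega$, $\|V\|\le\ell$ and
\begin{equation}\label{eq:W}
Wu=\frac1{1-k}\sum_{j\ge0}\Bigl(\frac{-k}{1-k}\Bigr)^jQ_ju .
\end{equation}
If $J$ and $Q$ are positive, then $W$ and $V$ are dominated by operators $\widehat W:C(L)\to C(M)$ and $\widehat V:C(L)\to C(L)$ of norms at most $\omega$ and $\ell$.
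\end{proposition}

\begin{proof}
The Neumann series shows that $Z=((1-k)\Id+k\sigma)^{-1}Q$ is a well-defined operator from $C(L)$ to $\mathcal S$ of norm at most $\omega$. Put
\[
Wu=(Zu)_0,\qquad Vu=\frac{u-(1-k)JZu}{k}.
\]
These operators satisfy \eqref{eq:W} and the stated norm bounds.

Suppose that $u=\mathcal B(w,g)$, and let $z=(w,Q_0g,Q_1g,\dots)$. Then $Qu=k\sigma z+(1-k)z$. Hence $z=Zu$, so that $w=Wu$ and $g=Vu$. Conversely, for any $u\in C(L)$,
\[
QVu=\frac{Qu-(1-k)Zu}{k}=\sigma Zu .
\]
Thus $(Wu,Q_0Vu,Q_1Vu,\dots)=Zu\in\mathcal S$. It follows that $Vu\in Y$ and $\mathcal B(Wu,Vu)=u$.

In the positive case, $\widehat Z=((1-k)\Id-k\sigma)^{-1}Q$ has norm at most $\omega$ and $\widehat Z\pm Z\ge0$. Take $\widehat Wu=(\widehat Zu)_0$ and $\widehat Vu=(u+(1-k)J\widehat Zu)/k$.
\end{proof}

For $\mathcal S=c(C(M))$ we have $Y=C(L)$, and $\mathcal B$ is a normalization of the operator used in \cite{LMRS}.

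\subsection{Gluing along a Cantor set}
We now choose $\mathcal S$ so that all the functions $Q_ju$ with $j\ge1$ agree on a given Cantor set.

\begin{proposition}\label{prop:glued}
Let $K$ and $L$ be uncountable compacta, let $N=\alpha\N\times\Delta$ be embedded in $K$, and let $0<k<1/2$. There are a compactum $L'$ and a Markov isomorphism $\mathcal B:C(K)\oplusinf C(L')\to C(L)$ whose inverse $(W,V)$ is regular and satisfies $\|W\|\le\omega$, $\|V\|\le\ell$ and
\begin{equation}\label{eq:two-terms}
(Wu)|_N=\frac{u\circ\theta_0-k\,u\circ\theta_1}{1-k}.
\end{equation}
Here $\theta_0,\theta_1:N\to L$ are continuous, and $\theta_1(n,s)=\theta_1(1,s)$ for $n\le4$ and $s\in\Delta$.
\end{proposition}

\begin{proof}
Define $\varphi(n,s)=(\max\{n,4\},s)$ on $N$, and let $N'=\varphi(N)$. Take $D$, $\pi$ and $A$ from Lemma~\ref{lem:relative} for $N\subseteq K$, and set
\[
H=(\alpha\N_0\times D)\cup_\psi N',\qquad \psi(j,x)=\varphi(x)\quad(1\le j\le\infty,\ x\in N).
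\]
This compactum is zero-dimensional, so we may assume that $H\subseteq L$. Let $\iota_j:D\to H$ send $d$ to the class of $(j,d)$, and put $\theta_0=\iota_0|_N$ and $\theta_1=\iota_1|_N$. Then $\theta_0$ is injective and its range misses $N'$. For every $j\ge1$ we have $\iota_j|_N=\theta_1$, and this is just the map $\varphi$ onto $N'\subseteq H$.

Let $\mathcal S$ consist of those $z\in c(C(K))$ for which there is $t\in C(N')$ with $z_j|_N=t\circ\varphi$ for all $j\ge1$. This is a closed $\sigma$-invariant subspace containing all $(w,0,0,\dots)$. For $z\in\mathcal S$, the rule $\iota_j(d)\mapsto z_j(\pi(d))$, $0\le j\le\infty$, defines a continuous function on $H$. Let $Jz$ be its image under a fixed extension operator $C(H)\to C(L)$. Put $Q_ju=A(u\circ\iota_j)$. Then
\begin{equation}\label{eq:Q-on-N}
(Q_0u)|_N=u\circ\theta_0,\qquad (Q_ju)|_N=u\circ\theta_1\quad(j\ge1),
\end{equation}
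so $Q$ maps into $\mathcal S$. Both $J$ and $Q$ are Markov, and $QJ=\Id$.

Apply Proposition~\ref{prop:B}. By \eqref{eq:Q-on-N},
\[
Y=\{g\in C(L):g\circ\theta_0=g\circ\theta_1\}=C(L'),\qquad L'=L\cup_\chi N',
\]
where $\chi:\theta_0(N)\cup N'\to N'$ fixes $N'$ and sends $\theta_0(x)$ to $\theta_1(x)$. The operator $\mathcal B$ is Markov. Substituting \eqref{eq:Q-on-N} in \eqref{eq:W} gives \eqref{eq:two-terms}.

The operator $W$ is dominated by $\widehat W$. It remains to dominate $V$ by an operator with values in $C(L')$. The domain $F$ of $\chi$ splits into finitely many clopen pieces, each of which $\chi$ maps homeomorphically onto a clopen subset of $N'$. Therefore
\[
\Sigma u(y)=\sum_{y'\ne y,\ \chi(y')=\chi(y)}u(y')\qquad(y\in F)
\]
defines a positive operator $\Sigma:C(L)\to C(F)$. Let $E:C(F)\to C(L)$ be an extension operator. Then $\Id+E\Sigma$ takes values in $C(L')$, so $(\Id+E\Sigma)\widehat V$ is the required majorant.
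\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Fix a copy $N$ of $\alpha\N\times\Delta$ in $K$. Apply Proposition~\ref{prop:glued} with $k=5/21$, so that
\[
\omega=\frac{21}{11},\qquad \ell=\frac{567}{55},\qquad p:=\frac1{1-k}=\frac{21}{16},\qquad q:=\frac k{1-k}=\frac5{16}.
\]
Then apply Proposition~\ref{prop:A} with the same copy $N$, with $M=L'$, and with
\[
a_1=\tfrac54,\qquad a_2=\tfrac43,\qquad a_3=\tfrac{13}{10},\qquad a_n=\tfrac75\quad(n\ge4).
\]
The composition $T=\mathcal B\mathcal A$ is a Markov isomorphism with regular inverse.

Let $\|u\|\le1$, and let $(y_n)$ be given by \eqref{eq:y} for $w=Wu$ and $g=Vu$. The function $P_nw$ depends only on the restriction of $w$ to $\{n\}\times\Delta$. Hence \eqref{eq:two-terms} gives
\[
P_nw=pv_n-qh_n,\qquad \|v_n\|,\|h_n\|\le1,\qquad h_1=h_2=h_3=h_4 .
\]
The last equalities cause a cancellation in \eqref{eq:y}. By induction, for $n\le5$ we can write $y_n=x_n-s_nh_1$ with $\|x_n\|\le\ell_n$, where $\ell_1=\ell$, $s_1=0$ and
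\[
a_n\ell_{n+1}=(1+a_n)p+\ell_n,\qquad a_ns_{n+1}=(1+a_n)q-s_n .
\]
These recursions give the following values, with decimals rounded upwards.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccc}
n&1&2&3&4&5\\ \hline
\ell_n\le&10.310&10.611&10.256&10.212&9.545\\
s_n=&0&9/16&1/8&95/208&305/1456\\
\|y_n\|\le&10.310&11.174&10.381&10.669&9.755
\end{array}
\]
For $n\ge5$ we use only $\|P_nw\|\le p+q=13/8$. This yields $\|y_{n+1}\|\le(3.9+\|y_n\|)/1.4$, so $\|y_n\|\le9.755$ for all $n\ge5$. Consequently $(1+a_n)\omega+a_n\|y_{n+1}\|$ is at most
\[
18.263,\qquad 18.296,\qquad 18.261,\qquad 18.239
\]
for $n=1$, $n=2$, $n=3$ and $n\ge4$, respectively. By \eqref{eq:A-norm}, $\|T^{-1}\|\le18.296$. \qed

\begin{remark}\label{rem:regular}
The majorant $\widehat V$ need not respect the identifications which define $L'$, and the correction $\Id+E\Sigma$ increases its norm. This is why the proof does not give $\rnorm{T^{-1}}<18.3$. We do not know whether the bound $9+6\sqrt3$ for the regular norm can be lowered for all pairs $K,L$.
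\end{remark}

\subsection{Proof of Theorem~\ref{thm:signed}}
When signs are allowed, the gluing can be used in both compacta. Fix a copy $G_L$ of $\{\pm1\}\times\Delta\times\Delta$ in $L$. Let $L^\sharp$ be obtained from $L$ by identifying $(1,s,0)$ with $(-1,s,0)$ for each $s\in\Delta$. The image $N_L$ of $G_L$ in $L^\sharp$ is zero-dimensional. It has no isolated points, being a finite-to-one image of $G_L$, so it is a Cantor set. Define $G_K$, $K^\sharp$ and $N_K$ in the same way.

Take $D$, $\pi$ and $A$ from Lemma~\ref{lem:relative} for $N_K\subseteq K^\sharp$. Let $H$ be the zero-dimensional compactum obtained from $\alpha\N_0\times\{\pm1\}\times D$ by collapsing $\alpha\N\times\{\pm1\}\times N_K$ to a point. A homeomorphism of $N_K$ onto $\Delta$ identifies $H_0=\{0\}\times\{\pm1\}\times N_K$ with $\{\pm1\}\times\Delta$. Choose a retraction $r:H\to H_0$. Choose also a map $e:H\to\Delta$ induced by an embedding of $H/H_0$ which sends the point $H_0$ to $0$. Then $(r,e)$ embeds $H$ in $G_L$ and carries $H_0$ onto $\{\pm1\}\times\Delta\times\{0\}$. Write $\iota_{j,\varepsilon}:D\to G_L$ for the resulting maps.

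Let $\mathcal S=\{z\in c(C(K^\sharp)):z_j|_{N_K}=0\text{ for all }j\ge1\}$. For $z\in\mathcal S$, let $Jz$ be the image of the continuous function $\iota_{j,\varepsilon}(d)\mapsto\varepsilon z_j(\pi(d))$ under a fixed extension operator $C(H)\to C(L)$. Put
\[
Q_ju=\tfrac12A(u\circ\iota_{j,1}-u\circ\iota_{j,-1}).
\]
The hypotheses of Proposition~\ref{prop:B} hold, and
\[
Y=\{g\in C(L):(Q_0g)|_{N_K}=0\}=C(L^\sharp).
\]
With $k=2/9$ we obtain an isomorphism $\mathcal B_L:C(K^\sharp)\oplusinf C(L^\sharp)\to C(L)$ with inverse $(W_L,V_L)$. Since $Qg$ depends only on $g|_{G_L}$,
\[
\|\mathcal B_L(w,g)\|\le\tfrac29\|g\|+\tfrac79\max\{\|w\|,\|g|_{N_L}\|\}.
\]
Only the term $j=0$ of \eqref{eq:W} survives on $N_K$. Thus
\[
\|W_L\|\le\tfrac95,\qquad \|V_L\|\le\tfrac{54}5,\qquad \|(W_Lu)|_{N_K}\|\le\tfrac97\|u\| .
\]
Interchanging $K$ and $L$ gives $\mathcal B_K:C(L^\sharp)\oplusinf C(K^\sharp)\to C(K)$, with inverse $(W_K,V_K)$ and the corresponding estimates.

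Let $c=5/42$ and define an isomorphism $T:C(K)\to C(L)$ by $Tf=\mathcal B_L(cV_Kf,W_Kf)$. As $c\cdot\frac{54}5=\frac97$, we get
\[
\|T\|\le\tfrac29\cdot\tfrac95+\tfrac79\cdot\tfrac97=\tfrac75 .
\]
The inverse is $T^{-1}u=c^{-1}\mathcal B_K(cV_Lu,W_Lu)$, so the same computation gives $\|T^{-1}\|\le\frac{42}5\cdot\frac75$. The product of the two bounds is $6(7/5)^3$. \qed

\section{Disjoint copies and zero-dimensional compacta}\label{sec:special}

\subsection{Proof of Theorem~\ref{thm:special}(i)}
\emph{Case 1: there are embeddings $e_1,e_2:L\to K$ with disjoint ranges.} Write $f_i=f\circ e_i$, and let $E:C(L)\oplusinf C(L)\to C(K)$ be an extension operator for the two copies. Let $M$ be obtained from $K$ by identifying $e_1(y)$ with $e_2(y)$ for each $y\in L$. Put $a=4/5$ and $\lambda=E(1+a,1+1/a)$, and define
\[
\mathcal A'f=\Bigl(\frac{f+E(af_2,f_1/a)}{\lambda},\ f_1\Bigr).
\]
The first coordinate equals $(f_1+af_2)/(1+a)$ on both copies of $L$. So $\mathcal A'$ is a Markov operator from $C(K)$ to $C(M)\oplusinf C(L)$. The equation $\mathcal A'f=(w,g)$ forces $f_1=g$ and $af_2=(1+a)w_1-g$, and it has the unique solution
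\[
f=\lambda w-E\bigl((1+a)w_1-g,\ g/a\bigr).
\]

Let $\mathcal B:C(M)\oplusinf C(L)\to C(L)$ be given by Proposition~\ref{prop:B} with $k=1/4$, $\mathcal S=c(C(M))$ and the Markov operators \eqref{eq:retract} for $L$, reindexed from $0$. Here $\omega=2$ and $\ell=10$. The inverse of the Markov isomorphism $T=\mathcal B\mathcal A'$ is dominated by
\[
Ru=\lambda\widehat Wu+E\bigl((1+a)(\widehat Wu)_1+\widehat Vu,\ \widehat Vu/a\bigr).
\]
Finally,
\[
R1\le E\bigl(2(1+a)\omega+\ell,\ (1+1/a)\omega+\ell/a\bigr)=E(17.2,\,17)\le17.2 .
\]

\emph{Case 2: there are embeddings $e_1,e_2:K\to L$ with disjoint ranges.} Write $u_i=u\circ e_i$, and let $E:C(K)\oplusinf C(K)\to C(L)$ be an extension operator. Let $M$ be obtained from $L$ by identifying $e_1(x)$ with $e_2(x)$ for each $x\in K$. Put $t=E(1,0)$ and $\mu=1-\frac34t$. Define a Markov operator $\mathcal B':C(K)\oplusinf C(M)\to C(L)$ by
\[
\mathcal B'(w,g)=\mu g+\tfrac34E(w,0).
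\]
If $u=\mathcal B'(w,g)$, then $u_1=\frac14g_1+\frac34w$ and $u_2=g_2=g_1$. Hence $(w,g)=(Wu,Vu)$, where
\[
Wu=\frac{4u_1-u_2}3,\qquad Vu=\frac{u-E(u_1-\frac14u_2,0)}{\mu}.
\]
For every $u\in C(L)$ the function $Vu$ equals $u_2$ on both copies of $K$, and $\mathcal B'(Wu,Vu)=u$. So $\mathcal B'$ is an isomorphism.

The operator $W$ is dominated by $u\mapsto(4u_1+u_2)/3$, which has norm $5/3$. The operator $V$ is dominated by
\[
\widehat Vu=\frac{u+E(u_1+\frac14u_2,0)}{\mu}+E(0,8u_1).
\]
This function equals $8u_1+u_2$ on both copies of $K$, so it belongs to $C(M)$. Also,
\[
\widehat V1=\frac{4+5t}{4-3t}+8(1-t)\le9,
\]
because the expression is convex in $t\in[0,1]$ and equals $9$ at both endpoints.

Let $\mathcal A:C(K)\to C(K)\oplusinf C(M)$ be given by Proposition~\ref{prop:A} with $a_n=16/11$ for all $n$. By \eqref{eq:A-reg}, the Markov isomorphism $T=\mathcal B'\mathcal A$ satisfies
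\[
\rnorm{T^{-1}}\le2\cdot\tfrac{27}{11}\cdot\tfrac53+\max\bigl\{9,\tfrac{27}5\cdot\tfrac53\bigr\}=\tfrac{189}{11}<17.2 .
\]
This completes the proof. \qed

\subsection{A self-similar quotient}
The next lemma provides a Miljutin map $\pi:K\to\Omega$ for which $L\cup_\pi\Omega$ is homeomorphic to $\Omega$ itself.

\begin{lemma}\label{lem:selfsimilar}
Let $K$ be an uncountable zero-dimensional closed subset of a compactum $L$. There are a compactum $\Omega$, a Miljutin map $\pi:K\to\Omega$ and a continuous surjection $\gamma:L\to\Omega$ such that, for distinct $y,y'\in L$,
\begin{equation}\label{eq:fibres}
\gamma(y)=\gamma(y')\iff y,y'\in K\text{ and }\pi(y)=\pi(y').
\end{equation}
\end{lemma}

\begin{proof}
Fix a Cantor set $C\subseteq K$, a retraction $r:K\to C$ and an extension operator $E:C(K)\to C(L)$. Applied coordinatewise, $E$ also extends continuous maps with values in $c_0$, without increasing their norm. Let $(e_i)_{i\ge1}$ be dense in the unit ball of $\{u\in C(L):u|_K=0\}$, and put $e=(2^{-i}e_i)_i:L\to c_0$. Then $\|e\|\le1/2$, the zero set of $e$ is $K$, and $e$ is injective outside $K$.

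Identify $c_0\oplusinf c_0$ with $c_0$. For a continuous map $\phi:C\to c_0$, put
\[
\gamma_\phi=\bigl(e,\tfrac1{20}E(\phi\circ r)\bigr):L\to c_0,\qquad \Omega_\phi=\gamma_\phi(L).
\]
The maps $\gamma=\gamma_\phi$ and $\pi=\phi\circ r$ satisfy \eqref{eq:fibres}. It therefore suffices to find $\phi$ which is a Miljutin map of $C$ onto $\Omega_\phi$. We shall use the following estimate for the Hausdorff distance:
\begin{equation}\label{eq:Hausdorff}
d_H(\Omega_\phi,\Omega_{\phi'})\le\tfrac1{20}\|\phi-\phi'\| .
\end{equation}

Let $\varepsilon_n=2^{-n}$. We construct successively finer finite clopen partitions $\mathcal P_n$ of $C$, and maps $\phi_n$ with a constant value $x_U$ on each $U\in\mathcal P_n$, such that $\operatorname{dist}(x_U,\Omega_{\phi_n})\le\varepsilon_n$. Start with $\mathcal P_0=\{C\}$ and $\phi_0=0$, noting that $0\in\Omega_{\phi_0}$. Given $\phi_n$, choose a finite $\varepsilon_n/4$-net $X_n$ of $\Omega_{\phi_n}$ contained in that set. For $U\in\mathcal P_n$, the set
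\[
X_U=\{x\in X_n:\|x-x_U\|\le2\varepsilon_n\}
\]
is nonempty. Split $U$ into finitely many nonempty proper clopen subsets of diameter at most $\varepsilon_n$, called its children. Assign to them values in $X_U$ in such a way that every point of $X_U$ is used. This defines $\mathcal P_{n+1}$ and $\phi_{n+1}$, with $\|\phi_{n+1}-\phi_n\|\le2\varepsilon_n$. By \eqref{eq:Hausdorff}, the new values lie within $\varepsilon_n/10$ of $\Omega_{\phi_{n+1}}$, as required.

The maps $\phi_n$ converge uniformly to a continuous map $\phi$, and $\|\phi-\phi_n\|\le4\varepsilon_n$. Put $\Omega=\Omega_\phi$. Then $d_H(\Omega,\Omega_{\phi_n})\le\varepsilon_n/5$, and hence $\phi(C)\subseteq\Omega$.

It remains to construct the averaging operator. For $U\in\mathcal P_n$ and $x\in\Omega$, let
\[
b_U(x)=\max\{0,\ \varepsilon_n-\|x-x_U\|\}.
\]
We have $b_C>0$ on $\Omega$, since $\|x\|\le\frac12+\frac15$ there. We claim that if $b_U(x)>0$, then $b_{U'}(x)>0$ for some child $U'$ of $U$. Indeed, some $x'\in X_n$ satisfies $\|x-x'\|\le(\frac15+\frac14)\varepsilon_n<\varepsilon_{n+1}$. This point belongs to $X_U$, so it was assigned to a child of $U$.

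Define functions $m_U$ on $\Omega$ recursively. Put $m_C=1$. For a child $U'$ of $U$, put $m_{U'}=0$ where $m_U=0$, and
\[
m_{U'}=m_U\,\frac{b_{U'}}{\sum_{U''}b_{U''}}\qquad\text{where }m_U>0,
\]
the sum being over the children of $U$. By induction $m_U(x)>0$ implies $b_U(x)>0$, so the claim shows that the denominator is positive. Each $m_{U'}$ is continuous, since $0\le m_{U'}\le m_U$, and $m_U$ is the sum of the functions attached to its children.

Every clopen subset of $C$ is a union of members of some $\mathcal P_n$. So for each $x\in\Omega$ there is a probability measure $\nu_x$ on $C$ with $\nu_x(U)=m_U(x)$ for all $U$. The function $x\mapsto\int f\,d\nu_x$ is continuous for locally constant $f$, and hence for every continuous $f$. If $s$ lies in the support of $\nu_x$, then $\|x-\phi_n(s)\|<\varepsilon_n$ for all $n$, so $\phi(s)=x$. Thus $\phi$ maps $C$ onto $\Omega$, and integration against $\nu_x$ is an averaging operator for it.
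\end{proof}

\subsection{Proof of Theorem~\ref{thm:special}(ii)}
We may assume that $K\subseteq L$. Let $E:C(K)\to C(L)$ be an extension operator. Take $\Omega$, $\pi$ and $\gamma$ from Lemma~\ref{lem:selfsimilar}, and let $A$ be an averaging operator for $\pi$. For $0<k<1/2$, consider the Markov operator
\[
T=kE+(1-k)\gamma^*A:C(K)\longrightarrow C(L).
\]
By \eqref{eq:fibres}, $\gamma^*$ is an isometry of $C(\Omega)$ onto
\[
Y=\{u\in C(L):u|_K\in\pi^*C(\Omega)\}.
\]
The operator $E\pi^*$ takes values in $Y$, so $E\pi^*=\gamma^*S$ for a contraction $S$ on $C(\Omega)$. We have the direct sums
\[
C(K)=\ker A\oplus\pi^*C(\Omega),\qquad C(L)=E(\ker A)\oplus Y .
\]
In the second one, the projection onto $Y$ is $\Pi u=u-E(\Id-\pi^*A)(u|_K)$, and $\|\Pi\|\le3$. For $h\in\ker A$ and $v\in C(\Omega)$,
\[
T(h+\pi^*v)=kEh+\gamma^*\bigl((1-k)\Id+kS\bigr)v .
\]
The operator $(1-k)\Id+kS$ has an inverse of norm at most $1/(1-2k)$. Hence $T$ is an isomorphism, with
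\[
T^{-1}u=\frac1k(\Id-\pi^*A)(u|_K)+\pi^*\bigl((1-k)\Id+kS\bigr)^{-1}(\gamma^*)^{-1}\Pi u .
\]
It follows that
\[
\|T^{-1}\|\le\frac2k+\frac3{1-2k},
\]
and the right-hand side equals $7+4\sqrt3$ for $k=2-\sqrt3$. \qed

\begin{thebibliography}{9}

\bibitem{AK}
F.~Albiac and N.~J. Kalton, \emph{Topics in Banach space theory}, 2nd ed., Graduate Texts in Mathematics 233, Springer, 2016.

\bibitem{CHRS}
M.~C\'uth, J.~Havelka, J.~Rondo\v s and B.~Sar{\i}, \emph{The classification of $C(K)$ spaces for countable compacta by positive isomorphisms}, arXiv:2601.11463 (2026).

\bibitem{Dit}
S.~Z. Ditor, \emph{On a lemma of Milutin concerning averaging operators in continuous function spaces}, Trans. Amer. Math. Soc. \textbf{149} (1970), 443--452.

\bibitem{Eng}
R.~Engelking, \emph{Dimension theory}, North-Holland, 1978.

\bibitem{KL}
T.~Kania and G.~Lewicki, \emph{$(\lambda^+)$-injective Banach spaces}, arXiv:2603.09710 (2026).

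\bibitem{Kec}
A.~S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{LMRS}
J.~Laguna-Ricart, G.~Mart\'inez-Cervantes, J.~Rondo\v s and A.~Salguero-Alarc\'on, \emph{A positive version of Miljutin's theorem}, arXiv:2609.14148 (2026).

\bibitem{Mil}
A.~A. Miljutin, \emph{Isomorphism of the spaces of continuous functions over compact sets of the cardinality of the continuum}, Teor. Funkci\u{\i} Funkcional. Anal. i Prilo\v zen. \textbf{2} (1966), 150--156.

\bibitem{Pel}
A.~Pe{\l}czy\'nski, \emph{Linear extensions, linear averagings, and their applications to linear topological classification of spaces of continuous functions}, Dissertationes Math. \textbf{58} (1968).

\end{thebibliography}

\end{document}
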